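# A short proof of the indecomposable double leaves theorem for $SL_3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Libedinsky and Patimo found a basis of the morphisms between indecomposable objects of the Hecke category of type $\tilde A_2$. We reprove their theorem by writing down explicit elements of the indecomposable bimodules and evaluating the proposed basis on them. The proof rewrites no diagrams, uses no monotonicity theorem, and needs no formula for the Kazhdan–Lusztig polynomials. These formulas come out as a corollary.

## 1. Previous work and what is new

Double leaves are a basis of the morphisms between Bott–Samelson objects [Li, EW2]. Libedinsky and Williamson [LW] asked for subsets of light leaves that give bases for the indecomposable objects. Patimo [Pa1] treated Grassmannians, and Libedinsky and Patimo [LP, Theorem 3] treated type $\tilde A_2$.

To my knowledge, [LP] contains the only proof of the latter theorem. It has three stages.

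1. All Kazhdan–Lusztig polynomials are computed, using the monotonicity theorem of [BM, Pl]. (The formulas were first stated in unpublished work of Williamson.)
2. On the wall, a tree of cases classifies the endings of subexpressions, and diagrammatic relations rewrite each case.
3. Beyond the wall, a second diagrammatic induction is combined with categorical monotonicity [Pl].

The new ingredient here is a degree criterion for an element of a Bott–Samelson bimodule to lie in its top summand (Lemma 2). Two explicit families of test elements satisfy it (Proposition 4). Three short evaluations then show that the leaves are independent, which replaces stages 2 and 3.

Because independence comes first, stage 1 shrinks to an upper bound on one integer for each group element. The idea of comparing these integers is from [LP]. No result of [LP] is assumed.

## 2. Setting and statement

Let $W=\langle s_1,s_2,s_3\rangle$ be of type $\tilde A_2$, with indices ("colours") read modulo 3. As in [LP], $\mathfrak h$ is the rational vector space with the simple coroots as a basis. Let $\omega_1,\omega_2,\omega_3$ be the dual basis, so that $\alpha_i=2\omega_i-\omega_{i-1}-\omega_{i+1}$. Put $R=\operatorname{Sym}(\mathfrak h^*)$, with $\mathfrak h^*$ in degree 2, and let $K$ be its fraction field. The Demazure operators satisfy $\partial_i\omega_j=\delta_{ij}$.

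We work in the diagrammatic Hecke category. The symbol $\underline y$ always denotes a reduced word for $y$. A morphism to or from $BS(\underline y)$ is *lower* if it is a sum of morphisms factoring through objects $BS(\underline z)$ with $z<y$. Put
$$L_y(B)=\operatorname{Hom}(B,BS(\underline y))/(\text{lower morphisms}).$$

### General facts used

**(A) Soergel's conjecture** [EW1]. The character of $B_x$ is $\underline H_x=\sum_y h_{y,x}H_y$, with $h_{y,x}\in\mathbb N[v]$. Let $\mu(y,x)$ be the coefficient of $v$ in $h_{y,x}$. For $ws>w$,
$$B_wB_s\cong B_{ws}\oplus\bigoplus_{z<w,\ zs<z}B_z^{\oplus\mu(z,w)}.\tag{1}$$

**(B) Hom formulas** [EW2, §§6–7]. The module $L_y(B)$ is graded free over $R$, and its graded rank is the coefficient of $H_y$ in $\operatorname{ch}B$. The module $\operatorname{Hom}(B_x,B_y)$ is free of rank $\sum_z h_{z,x}(1)h_{z,y}(1)$.

**(C) Elements** [EW2, §5]. There is a monoidal functor to bimodules sending $B_s$ to $R\otimes_{R^s}R(1)$, so we may speak of elements of objects. A word of length $l$ gives a tensor product with slots $0,\dots,l$. This is a commutative ring whose unit $\mathbf 1$ has degree $-l$. Write $\lambda^{(j)}$ for $\lambda\in R$ placed in slot $j$.

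A dot multiplies two adjacent slots. A merge of two $s$-strands applies $\partial_s$ to the slot between them. Braid moves send $\mathbf 1$ to $\mathbf 1$.

A subexpression $\mathbf e\in\{0,1\}^l$ with partial products $w_0,\dots,w_l$ *ends at* $w_l$. It defines a ring homomorphism $b\mapsto b(\mathbf e)$ by $\lambda^{(j)}(\mathbf e)=w_j\lambda$. Over $K$, these identify the Bott–Samelson bimodule with the functions on subexpressions.

Let $b_y$ be the part of $b$ supported on subexpressions ending at $y$. Right multiplication by $\lambda$ acts on this part as $y\lambda$, and $W$ acts faithfully. Hence $f(b)_y=f(b_y)$ for every morphism $f$. When just one subexpression ends at $y$, we regard $b_y$ as a scalar. For $f:B\to BS(\underline y)$, put
$$\hat f(b)=f(b)_y\in R.$$

**(D) Localization** [EW2, Propositions 6.6 and 7.6]. Light leaves are a basis modulo lower morphisms, and they remain independent after localization at their endpoint. The same holds for their flips. Thus $f:B\to BS(\underline y)$ is lower if and only if $\hat f=0$, and $g:BS(\underline y)\to B$ is lower if and only if $g(\mathbf 1)_y=0$.

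Facts (A) and (C) are usually stated for reflection faithful realizations. Ours is obtained from the Kac–Moody realization by setting the invariant $\alpha_1+\alpha_2+\alpha_3$ to zero. This base change preserves the functor and the double leaves bases. It also preserves indecomposability, since $\operatorname{End}^0(B_x)=\mathbb Q$.

Applying (1) one letter at a time realizes $B_w$ as a summand of $BS(\underline w)$. The resulting idempotent is the *favorite projector* of [Li, §4.1], which is the one used in [LP].

### The leaves

Recall how $f:B\to BS(\underline y)$ *induces* two morphisms out of $BB_s$.

- If $ys>y$, then $f^{U1}=f\otimes\mathrm{id}$ and $f^{U0}=f\otimes\mathrm{dot}$.
- If $ys<y$, then $f^{D0}$ is $f\otimes\mathrm{id}$, followed by braid moves that make $\underline y$ end in $s$ and a merge of the last two strands. A further dot on the last strand gives $f^{D1}$.

Light leaves arise by iterating this. For each $y\le w$, exactly one subexpression of $\underline w$ ending at $y$ has no $D$: read from the right, each bit is forced. Its light leaf, a *$U$-leaf*, sends $\mathbf 1$ to $\mathbf 1$.

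Define the words
$$\underline x_n=1\,2\cdots n,\qquad \underline\theta(m,n)=1\,2\cdots(2m+1)(2m+2)(2m+1)\cdots(2m-2n+1).$$
Up to recolouring, every element of $W$ is some $x_n$, or one of $\theta,\theta s,r\theta,r\theta s$, where $\theta=\theta(m,n)$, $r=s_0$ and $s=s_{n-m}$ (see §4).

The set $\mathrm{ILL}(x_n)$ consists of the following maps, restricted to $B_{x_n}$.

- **Type I:** the $U$-leaves.
- **Type II** ($n\ge4$): the maps $U\circ\Phi$, with $U$ a $U$-leaf. Here $\Phi:BS(\underline x_n)\to BS(\underline x_{n-3})$ puts dots on strands 2 and 3 and merges strands 1 and 4.
- **Type III** ($n\ge6$ even): the two light leaves with subexpressions $1\,0\,1^{n-4}\,0\,*$. They end at $z_n=134\cdots(n-2)$ and at $z_ns_n$.

For $m,n\ge1$, let $\psi:BS(\underline\theta(m,n))\to BS(\underline\theta(m-1,n-1))$ put dots on the strands in positions $2m+1,2m+2,2m+3$ and merge their two neighbours. Let $\Psi^i$ be the composite of $i$ successive maps $\psi$. Its diagram has $i$ nested arcs. The set $\mathrm{ILL}(\theta(m,n))$ consists of the maps
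$$U\circ\Psi^i,\qquad 0\le i\le\min(m,n),\quad U\text{ a }U\text{-leaf},$$
restricted to $B_{\theta(m,n)}$.

The sets for $\theta s$, $r\theta$ and $r\theta s$ are induced from $\mathrm{ILL}(\theta)$ on the right, on the left, or on both sides (see Lemma 3). All leaves ending at $y$ are followed by braid moves to one fixed word $\underline y$. They form the set $\mathrm{ILL}(x,y)$. All braid moves may be chosen arbitrarily.

In [LP] these maps are defined by pictures, which were missing from my copy. The formulas above are transcribed from the accompanying text. The corollary in §7 also covers any other choice of maps with the same targets and degrees.

**Theorem** ([LP, Theorem 3]). *For all $x,y\in W$, the morphisms $\bar g\circ f$, with $z\in W$, $f\in\mathrm{ILL}(x,z)$ and $g\in\mathrm{ILL}(y,z)$, form an $R$-basis of $\operatorname{Hom}(B_x,B_y)$. Here $\bar g$ is the flip of $g$.*

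## 3. Two general lemmas

In a graded free $R$-module of finite rank, an independent homogeneous family with the correct graded count is a basis, by comparing dimensions in each degree. Both lemmas use this.

Let $y<ys$ and let $g:B\to BS(\underline{ys})$. For $b\in B$, consider $b\otimes1\in B\otimes_{R^s}R(1)=BB_s$. Then
$$\widehat{g^{D0}}(b\otimes1)=\widehat{g^{D1}}(b\otimes1)=\frac{g(b)_y-g(b)_{ys}}{y\alpha_s}.\tag{2}$$
Indeed, a reduced word for $ys$ has exactly one subexpression ending at $y$ and one ending at $ys$. Braid moves preserve $\mathbf 1$, so they preserve both scalars in the numerator. We may therefore assume that the word ends in $s$, and then (2) is the definition of $\partial_s$.

The first lemma is known [LW, LP].

**Lemma 1.** *Inducing homogeneous bases of all the $L_y(B)$ gives bases of all the $L_y(BB_s)$. The same holds for $B_sB$.*

*Proof.* Fix $y<ys$. Let $f$ and $g$ run through the bases of $L_y(B)$ and $L_{ys}(B)$. The families $\{f^{U0},g^{D1}\}$ and $\{f^{U1},g^{D0}\}$ have the correct graded counts, because
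$$H_y\underline H_s=H_{ys}+vH_y,\qquad H_{ys}\underline H_s=H_y+v^{-1}H_{ys}.$$

Take a linear relation in either family and evaluate its hat on $b\otimes1$, working over $K$. If $b=b_{ys}$, the $f$-terms vanish and the $g$-terms give $-\hat g(b)/y\alpha_s$. By (D), their coefficients vanish. For general $b$, the remaining terms give $\hat f(b)$, so their coefficients vanish too.

The statement for $B_sB$ is the mirror image. Left and right bases of $L_y$ are the same, since the two actions differ by the automorphism $y$ of $R$. ∎

The second lemma is an algebraic form of the support condition for intersection cohomology. Let $T$ be a variable of degree 2. Consider
$$E=\prod_{j=1}^N(T+a_j)\in BS(\underline w)[T],$$
where each $a_j$ is a sum of elements $\lambda^{(k)}$ with $\lambda\in\mathfrak h^*$. Call $E$ *admissible* if the following holds for every $y<w$:

> The polynomials $E(\mathbf e)\in K[T]$, for $\mathbf e$ ending at $y$, have a common factor of degree $N-i$ in $T$, for some $i$ with $2i<\ell(w)-\ell(y)$.

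**Lemma 2.** *If $E$ is admissible, then every degree-zero morphism $\varphi:BS(\underline w)\to B_z$ with $z<w$ kills the coefficients of $E$.*

*Proof.* We use a standard basis of $B_z$ (compare [Pa2]). For each $y\le z$, choose homogeneous morphisms $g:BS(\underline y)\to B_z$ forming a basis modulo lower morphisms. By (A) and (B), they all have degree at least 0.

The element $g(\mathbf 1)$ has components only at elements $\le y$. For fixed $y$, the components $g(\mathbf 1)_y$ are independent by (D). So all the $g(\mathbf 1)$ together are independent.

Their graded count is $\sum_yv^{-\ell(y)}h_{y,z}$. The map $H_y\mapsto v^{-\ell(y)}$ is an algebra homomorphism sending $\underline H_s$ to $v+v^{-1}$. By (1) and induction, this count is the graded rank of $B_z$. So the $g(\mathbf 1)$ are a left basis of $B_z$.

Write $\varphi(E)=\sum_g r_g\,g(\mathbf 1)$ with $r_g\in R[T]$ homogeneous, and suppose that this is nonzero. Choose $y$ maximal such that $r_g\neq0$ for some $g$ with source $BS(\underline y)$. Then
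$$\varphi(E_y)=\sum_{g\text{ with source }BS(\underline y)}r_g\,g(\mathbf 1)_y .$$
The common factor divides the left side, so it divides each $r_g$ on the right. For a nonzero such $r_g$,
$$2N-\ell(w)=\deg r_g+\deg g-\ell(y)\ \ge\ 2(N-i)-\ell(y).$$
This contradicts $2i<\ell(w)-\ell(y)$. ∎

## 4. Alcoves

Let $A$ be the triangle with vertices $\omega_1,\omega_2,\omega_3$. The alcoves $wA$ tile an affine plane, and $\ell(w)$ is the number of lines of the tiling that separate $A$ from $wA$. The vertex $w\omega_i$ has *type* $i$. Put
$$O=\omega_0,\qquad \epsilon_i=\omega_{i-1}-\omega_i,\qquad\Delta=\{\epsilon_1,\epsilon_2,\epsilon_3\}.$$
The reflection $s_i$ exchanges $\epsilon_i$ and $\epsilon_{i+1}$, and fixes $\epsilon_{i+2}$. The only linear relation is $\sum\epsilon_i=0$, so a sum of a given number of elements of $\Delta$ determines its multiset of terms.

The vertices are the points $O+\sum\nu_i\epsilon_i$ with $\nu\in\mathbb Z^3$. Adding an element of $\Delta$ moves along an edge and lowers the type by one. The lines are the integer level sets of the functions $\nu_i-\nu_j$. So if $O+\sum\nu_i\epsilon_i$ is a vertex of $yA$, then
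$$\ell(y)\le\sum_{i<j}\bigl(|\nu_i-\nu_j|+1\bigr)\le2\sum_i|\nu_i|+3.\tag{3}$$

Write $[p,q]=O+p\epsilon_1-q\epsilon_3$, so that $A$ has vertices $[0,0],[-1,0],[0,-1]$. The letters of $\underline\theta(m,n)$ successively create the vertices
$$[1,-1],[1,0],\dots,[m+1,-1],[m+1,0],\quad[m,1],[m+1,1],\dots,[m,n+1].$$
Thus $\theta(m,n)A$ has vertices $[m,n],[m+1,n],[m,n+1]$. We read off the following.

- The length is $2m+2n+3$, so $\underline\theta(m,n)$ is reduced. So are its recoloured consecutive subwords, including $\underline x_n$, $134\cdots n$ and $12\cdots j(j-1)$.
- The left descents of $\theta(m,n)$ are $s_1,s_2$. With $k=n-m$, its right descents are $s_{k-1},s_{k+1}$.
- Exchanging colours 1 and 2 exchanges $\theta(m,n)$ and $\theta(n,m)$. Hence
$$\theta(m,n+1)=\theta(m,n)s_ks_{k-1},\qquad\theta(m+1,n)=\theta(m,n)s_ks_{k+1}.\tag{4}$$

This also gives the list of elements in §2. The elements with left descents $s_1,s_2$ fill the quadrant $p,q\ge0$, so they are the $\theta$ and $\theta s$. If a tail of a reduced word has two left descents, then so does the tail that is two letters longer. Hence an element whose reduced word contains a triple $sts$ is a recoloured $\theta,\theta s,r\theta$ or $r\theta s$. Any other element is a recoloured $x_n$.

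**Lemma 3.** *If $x$ has two right descents $t,u$, and $s$ is the third generator, then $B_xB_s=B_{xs}$. The same holds on the left. In particular,*
$$B_{\theta s}=B_\theta B_s,\qquad B_{r\theta}=B_rB_\theta,\qquad B_{r\theta s}=B_rB_\theta B_s.$$

*Proof.* No element has three descents, so $xs>x$. Suppose that $z<x$, $zs<z$ and $\mu(z,x)\neq0$. We may assume $zt>z$. Since $xt<x$, the classical property [KL, (2.3.e)] forces $z=xt$.

In the affine root system, with simple roots $\beta_s,\beta_t,\beta_u$ and invariant sum $\delta$,
$$xt(\beta_s)=x(\beta_s+\beta_t)=\delta-x\beta_u>0.$$
So $zs>z$, a contradiction. Now apply (1). ∎

## 5. Test elements and independence

Define
$$\xi_n=\sum_{j\le n,\ j\text{ odd}}\epsilon_j^{(j)}\in BS(\underline x_n),\qquad E_m=\prod_{j=1}^m\bigl(T+\epsilon_{2j+1}^{(2j)}\bigr)\in BS(\underline\theta(m,n))[T].$$

To compute with $\xi_n$, encode a subexpression $\mathbf e$ of $\underline x_n$ by $d_j=w_j\epsilon_j\in\Delta$, with $(d_{-1},d_0)=(\epsilon_2,\epsilon_3)$. The action of $s_j$ on $\Delta$ gives this rule:

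> Bit 1 gives $d_j=d_{j-2}$. Bit 0 gives the element of $\Delta$ different from $d_{j-2}$ and $d_{j-1}$.

So subexpressions correspond to walks $d_0,\dots,d_n$ from $\epsilon_3$ on the triangle graph with vertex set $\Delta$. We have
$$\xi_n(\mathbf e)=d_1+d_3+\cdots,\qquad w_n\omega_n=O-d_1-\dots-d_n.$$
Two subexpressions therefore have the same endpoint exactly when their walks have the same sum and the same last two terms.

**Proposition 4.** *The coefficients of $T+\xi_n$ lie in $B_{x_n}$. The coefficients of $E_m$ lie in $B_{\theta(m,n)}$.*

*Proof.* For each prefix $\underline w$ of the word, define $E$ by the same formula, omitting the summands or factors whose slots lie beyond the prefix. Appending a letter $s$ changes $E$ into one of
$$E\otimes1,\qquad E\otimes1+\mathbf 1\lambda,\qquad(E\otimes1)(T+\lambda),$$
with $\lambda$ acting on the right. If the old coefficients, which include $\mathbf 1$, lie in $B_w$, then the new ones lie in $B_wB_s$. If the new polynomial is admissible, they lie in $B_{ws}$ by (1) and Lemma 2. So it suffices to check admissibility for every prefix.

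*On the wall.* We must show that $\xi_n$ is constant on the subexpressions ending at $y$ whenever $\ell(y)\ge n-2$. Suppose that such a subexpression has a $D$. This must be preceded by a zero, so for length reasons there is one $U0$, then one $D0$, and all other entries are $U1$.

The words $23\cdots n$ and $134\cdots n$ are reduced, so the $U0$ is in a position $j\ge3$. The $D$ then occurs in position $j+2$. Thus positions $j-2,\dots,j+2$ read $11010$.

Replace these bits by $01011$. The corresponding five terms of the walk change from $a,b,c,b,a$ to $c,b,a,b,a$. This preserves the endpoint and $\xi_n$, and it moves the first zero to the left. Repeating, we reach the unique subexpression without a $D$. So $\xi_n$ is constant.

*Beyond the wall.* Take a subexpression, ending at $y$, of the prefix of length $l$. The $j$th factor takes the value $T+a_j$, where
$$a_j=w_{2j}\omega_{2j}-w_{2j-2}\omega_{2j-2}\in\Delta.$$
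Suppose that $l\le2m+3$ and that there are $N$ factors. Then $O+\sum a_j=y\omega_{2N}$. So $y$ determines the multiset of the $a_j$, and we can take $i=0$.

Otherwise $l$ is $2m+2k+2$ or $2m+2k+3$, with $k\ge1$. After position $2m+3$, successive pairs of letters fix $\omega_{2m+1},\omega_{2m+2},\dots$. Follow the vertices of types $2m,2m+1,\dots,2m+k$ along the gallery. This gives
$$y\omega_{2m+k}=O+a_1+\dots+a_m-b_1-\dots-b_k,\qquad b_j\in\Delta.$$
Write this point as $O+\sum\nu_c\epsilon_c$ with $\sum\nu_c=m-k$. The vector $\nu$ depends only on $y$. At least $\nu_c^+=\max(\nu_c,0)$ of the $a_j$ equal $\epsilon_c$, so $\prod_c(T+\epsilon_c)^{\nu_c^+}$ is a common factor.

Let its degree be $m-i$. Then $\sum|\nu_c|=m+k-2i$, and (3) gives $\ell(y)\le l+1-4i$. If $\ell(y)<l$, it follows that
$$l-\ell(y)\ge\max(1,4i-1)>2i.\qquad∎$$

**Proposition 5.** *For $x=x_n$ or $x=\theta(m,n)$, the set $\mathrm{ILL}(x,y)$ is part of a homogeneous basis of $L_y(B_x)$.*

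*Proof.* For each leaf $f$ we find $b\in B_x$ with $\hat f(b)\in\mathbb Q^\times$. For a $U$-leaf, take $b=\mathbf 1$. Proposition 4 supplies the other elements.

*Beyond the wall.* Only the last factor of $E_m$ lies between the two strands merged by $\psi$, and $\partial_{2m}(T+\epsilon_{2m+1})=1$. Hence
$$\psi(E_m)=E_{m-1},\qquad\Psi^i(E_m)=E_{m-i}.$$
So $U\circ\Psi^i$ sends the coefficient of $T^{m-i}$ in $E_m$ to $\mathbf 1$.

*Type II.* We have $\Phi(\xi_n)=\partial_1(\epsilon_1+\epsilon_3)\mathbf 1=-\mathbf 1$.

*Type III.* Put $n=2k+2$. The subexpressions $1\,0\,1^{n-4}\,0\,0$ and $0\,0\,1^{n-4}\,0\,1$ have walks $d_1,\dots,d_n$ equal to
$$(\epsilon_2,\epsilon_1)^k,\epsilon_3,\epsilon_2\qquad\text{and}\qquad(\epsilon_1,\epsilon_2)^k,\epsilon_3,\epsilon_2.$$
They have the same endpoint, so $z_ns_n=34\cdots(n-2)<z_n$. Since $\xi_n=\xi_{n-1}\otimes1$, formula (2) gives, for both leaves,
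$$\hat f(\xi_n)=\frac{k(\epsilon_1-\epsilon_2)}{z_ns_n(\alpha_n)}.$$
This is a nonzero element of $R$ of degree zero.

Let $R_+$ be the ideal generated by $\mathfrak h^*$. We have shown that each leaf is nonzero in $L_y(B_x)/R_+L_y(B_x)$.

Leaves with the same endpoint have different degrees. Indeed, the degree is $\ell(x)-\ell(y)-2i$, where $i$ is the number of merges, so only types II and III could collide. But the unique reduced word $34\cdots(n-2)$ of $z_ns_n$ is not a subword of $\underline x_{n-3}$. So neither $z_ns_n$ nor $z_n$ is the endpoint of a type II leaf.

Nonzero vectors of different degrees are independent. The graded Nakayama lemma finishes the proof. ∎

## 6. Counting

Put $c(x)=\sum_yh_{y,x}(1)$. It is invariant under recolouring and inversion. For $ws>w$, (1) gives
$$c(ws)\le2c(w)-\sum_{z\in Z}c(z),\tag{5}$$
where $Z$ is **any** set of elements $z<w$ with $zs<z$ and $\mu(z,w)\neq0$. We never need to know that such a list is complete.

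**Proposition 6.** *For $x=x_n$ or $x=\theta(m,n)$, we have $|\mathrm{ILL}(x)|=c(x)$.*

*Proof.* Proposition 5 gives $|\mathrm{ILL}(x)|\le c(x)$. We bound the left side from below and the right side from above by the same number.

**Beyond the wall.** The number is $D(m,n)=3(m+1)(n+1)(m+n+2)$.

*Lower bound.* Let $\Lambda_{m,n}$ be the set of points
$$O+a_1+\dots+a_m-b_1-\dots-b_n,\qquad a_j,b_j\in\Delta.$$
If $yA$ has a vertex $P\in\Lambda_{m,n}$, then $y\le\theta(m,n)$. This is clear for $m=n=0$. Otherwise an edge joins $P$ to a point of $\Lambda_{m-1,n}$ or $\Lambda_{m,n-1}$. By induction and (4), the alcoves on this edge lie below $\theta(m,n)$. Since $P$ has type $n-m$, the two right descents of $\theta(m,n)$ then give all six alcoves at $P$.

We have $|\Lambda_{m,0}|=|\Lambda_{0,m}|=\binom{m+2}2$. For $m,n\ge1$, the set $\Lambda_{m,n}\setminus\Lambda_{m-1,n-1}$ consists of the $3(m+n)$ sums in which no $a_j$ equals any $b_k$. Therefore
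$$6|\Lambda_{m,n}|=3(m^2+4mn+n^2+3m+3n+2)=D(m,n)-D(m-1,n-1).$$
Summing over the maps $\Psi^i$ gives $|\mathrm{ILL}(\theta(m,n))|\ge D(m,n)$.

*Upper bound.* Induct on $m+n$, starting from $c(\theta(0,0))=6$. By symmetry it suffices to pass from $(m,n)$ to $(m,n+1)$. Put $s=s_{n-m}$, $t=s_{n-m-1}$ and $w=\theta(m,n)s$, so that $wt=\theta(m,n+1)$. The following elements have right descent $t$ and nonzero $\mu(\cdot,w)$.

- The element $\theta(m,n)$ is covered by $w$.
- If $n\ge1$, the element $\theta(m+1,n-1)=\theta(m,n-1)ts$ is covered by $w$, by (4).
- If $m\ge1$, the element $z=\theta(m-1,n)$ has $zs<z$ and lies two steps below $\theta(m,n)$. So $h_{z,\theta(m,n)}=v^2$. By Lemma 3, $h_{z,w}=h_{zs,\theta(m,n)}+v$.

Now (5), Lemma 3 and the lower bound give
$$c(\theta(m,n+1))\le3D(m,n)-D(m+1,n-1)-D(m-1,n)=D(m,n+1).$$
This includes the boundary cases, because $D$ vanishes when an argument is $-1$.

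**On the wall.** The case $n=0$ is trivial. For $n\ge1$ the number is $F(n)$, where
$$F(2k)=6k^2-6k+4,\qquad F(2k+1)=6k^2+2.$$

*Lower bound.* We count endpoints using the walks of §5. Let $p_{12},p_{13},p_{23}$ be the numbers of times that $d_0,\dots,d_{n-1}$ traverses the three edges. Knowing this triple is equivalent to knowing the three vertex degrees. That in turn is equivalent to knowing $d_{n-1}$ and the number of visits to each vertex. So each triple that occurs accounts for exactly two endpoints, one for each choice of $d_n$.

There are $\binom{n+1}2$ triples with sum $n-1$. For $n\ge2$, Euler's criterion for a trail starting at $\epsilon_3$ excludes exactly the following.

- The triples in which $\epsilon_1$ and $\epsilon_2$ both have odd degree, that is, $p_{13}\equiv p_{23}\not\equiv p_{12}\pmod 2$. There are $\binom{k+1}2$ of them, where $k=\lfloor n/2\rfloor$.
- The triple $(n-1,0,0)$, which is a further exclusion only when $n$ is odd.

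Hence, for $k\ge1$,
$$\#\{y\le x_{2k}\}=3k^2+k,\qquad\#\{y\le x_{2k+1}\}=3k^2+5k.$$
There are also two elements $y\le x_1$. Adding up the three types of leaves gives $|\mathrm{ILL}(x_n)|=F(n)$.

*Upper bound.* For $n\le4$ we have $c(x_n)\le2^n=F(n)$. For $n\ge4$, apply (5) to $x_ns_{n+1}$, using the following elements with right descent $s_{n+1}$.

- The element $12\cdots(n-2)\,n$ is covered by $x_n$. It is $\theta(k-2,0)$ if $n=2k$, and a recoloured $r\theta(k-2,0)$ if $n=2k+1$.
- If $n=2k\ge6$, Proposition 5 gives $\mu(z_n,x_n)\neq0$, because the type III leaf ending at $z_n$ has degree 1. The inverse of $z_n$ is a recoloured $\theta(k-3,0)$.

By induction and Lemma 3,
$$c(x_{2k+1})\le2F(2k)-D(k-2,0)-D(k-3,0)=F(2k+1),$$
$$c(x_{2k+2})\le2F(2k+1)-2D(k-2,0)=F(2k+2).\qquad∎$$

## 7. Proof of the theorem

By (B) and Propositions 5 and 6, $\mathrm{ILL}(x,z)$ is a basis of $L_z(B_x)$ when $x$ is $x_n$ or $\theta(m,n)$. Lemmas 1 and 3, together with recolouring, extend this to all $x\in W$.

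The last step is the usual cellular argument. Consider a composite $B_x\to BS(\underline z)\to B_y$. Modulo lower morphisms, the first map is a combination of $\mathrm{ILL}(x,z)$, and the second is a combination of the flips of $\mathrm{ILL}(y,z)$. The error terms factor through objects $BS(\underline z')$ with $z'<z$. By induction on $z$, the composite lies in the span of the morphisms $\bar g\circ f$.

Every morphism $B_x\to B_y$ factors through $BS(\underline x)$, so these morphisms span $\operatorname{Hom}(B_x,B_y)$. Their number is $\sum_zh_{z,x}(1)h_{z,y}(1)$, which is the rank of this free module by (B). Hence they are a basis. ∎

**Corollary.**

1. *We have $h_{y,x}=\sum_{f\in\mathrm{ILL}(x,y)}v^{\deg f}$. This recovers the formulas of [LP, Theorem 1].*
2. *Let $x$ be $x_n$ or $\theta(m,n)$. Replace each leaf $f$ by any morphism $f'$ with the same source, target and degree. The new families are bases of the $L_y(B_x)$ if and only if each $\hat{f'}$ is nonzero on the test element used for $f$ in Proposition 5.*

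*Proof.* Part 1 follows from (B). For part 2, each nonzero graded piece of $L_y(B_x)/R_+L_y(B_x)$ is one-dimensional, and evaluation on the test element is a nonzero linear form on it. ∎
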